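# Stochastic homogenization of level-set convex Hamilton–Jacobi equations by a running maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Armstrong and Souganidis that coercive, level-set convex Hamilton–Jacobi equations homogenize almost surely in stationary ergodic media. We take the maximum of the suitably shifted solutions over all scales. By ergodicity, this maximum is almost surely finite or almost surely infinite. The first case gives an upper bound for the solutions, and the second gives the matching lower bound. The only ergodic theorem used is Birkhoff's, for a single transformation. The proof needs no metric problem, control formula or strengthened convexity hypothesis.

## 1. Introduction

### The theorem

Let $(\tau_y)_{y\in\mathbb R^d}$ be a group of measure-preserving transformations of a probability space $(\Omega,\mathcal F,\mathbb P)$. Assume that it is ergodic: an event invariant under every $\tau_y$ has probability $0$ or $1$. A random function $f$ is *stationary* if $f(y,\tau_z\omega)=f(y+z,\omega)$ for all $y,z,\omega$.

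Let $H:\mathbb R^d\times\mathbb R^d\times\Omega\to\mathbb R$ be measurable, and put
$$a(p)=\inf_{y,\omega}H(p,y,\omega),\qquad b(p)=\sup_{y,\omega}H(p,y,\omega).$$
We assume the following.

* **(H1)** $H(p,\cdot,\cdot)$ is stationary for each $p$.
* **(H2)** For each $R$, $H(\cdot,\cdot,\omega)$ is bounded and uniformly continuous on $B_R\times\mathbb R^d$, uniformly in $\omega$.
* **(H3)** $H$ is coercive: $a(p)\to\infty$ as $|p|\to\infty$.
* **(H4)** $H$ is level-set convex: every set $\{p:H(p,y,\omega)\le\mu\}$ is convex.

For $p\in\mathbb R^d$ and $\varepsilon>0$, let $u_p^\varepsilon(\cdot,\omega)$ be the unique bounded continuous viscosity solution of
$$u+H\Big(p+Du,\frac x\varepsilon,\omega\Big)=0\quad\text{in }\mathbb R^d.$$

**Theorem.** *There are a continuous, coercive, level-set convex function $\overline H:\mathbb R^d\to\mathbb R$ and an event $\Omega_0$ of probability one such that, for all $\omega\in\Omega_0$ and $p\in\mathbb R^d$,*
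$$u_p^\varepsilon(\cdot,\omega)\longrightarrow-\overline H(p)\quad\text{locally uniformly as }\varepsilon\to0.$$

The constant $-\overline H(0)$ is the unique bounded solution of $u+\overline H(Du)=0$. So the case $p=0$ is Theorem 1 of [AS13]. That theorem also assumes
$$H\big(\tfrac12(p+q),y,\omega\big)\le\Lambda\big(H(p,y,\omega),H(q,y,\omega)\big)\tag{$*$}$$
for a continuous nondecreasing $\Lambda$ with $\Lambda(\mu,\nu)<\max\{\mu,\nu\}$ when $\mu\ne\nu$. We do not need $(*)$.

In [AS13], coercivity is stated for the essential infimum $\alpha(p)$ of $H(p,\cdot,\cdot)$. This makes no difference. By (H2), $\alpha$ is continuous. By Fubini's theorem and continuity, the invariant event $\{H(p,y,\omega)\ge\alpha(p)\text{ for all }p,y\}$ has probability one, and we may replace $\Omega$ by it.

### Previous proofs

For convex $H$, homogenization is due to Souganidis [S] and to Rezakhanlou and Tarver [RT], who applied the subadditive ergodic theorem to a control formula. Kosygina, Rezakhanlou and Varadhan [KRV] treated convex viscous equations by a control formula and minimax duality.

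Lions and Souganidis [LS] found a short argument for convex $H$, in which a weak limit of the rescaled solutions provides a sublinear subsolution. This argument has two limitations.

* It gives convergence only in probability. Almost sure convergence was recovered in [AS12] by adding the metric problem and the subadditive ergodic theorem.
* For level-set convex $H$, the passage to the weak limit fails unless homogenization is already known. See the end of [AS13, §6].

For level-set convex $H$, Davini and Siconolfi [DS] treated $d=1$, and Armstrong and Souganidis [AS13] treated all dimensions under $(*)$. The latter proof constructs maximal solutions of two metric problems and finds their limit shapes by the subadditive ergodic theorem. It identifies $\overline H$ by convex duality and returns to $u^\varepsilon$ by comparison. Armstrong and Tran [AT] developed this method for convex viscous equations.

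Hypothesis $(*)$ is known to be unnecessary. An unpublished proof of Lions and Souganidis without it is reported in [AS13], and Gao [Gao, §2] removed it. See [J, §1.1] for a recent account.

### What is new

The contribution of this paper is the proof. The new step is to apply the weak-limit argument to a **running maximum of the solutions over scales** (Proposition 3). This removes both limitations above.

* Wherever the maximum is nonnegative, it is a subsolution at one fixed level. Convexity of a single sublevel set therefore suffices to pass to the limit.
* The maximum controls all scales at once, so the convergence is almost sure and locally uniform.

Compared with [AS13], we dispense with both metric problems, the exterior comparison principle, the subadditive ergodic theorem and the duality argument. We also avoid the step that obtains local uniformity from Egorov's theorem and the multiparameter ergodic theorem.

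Several ideas are borrowed. The running maximum is modelled on Garsia's proof of the maximal ergodic theorem [Gar], and the finite/infinite alternative on the proof of Birkhoff's theorem in [KH, §4.1]. Lemma 1 is a form of Kozlov's sublinearity lemma [K]. Comparison with a sublinear subsolution obtained as a weak limit comes from [LS]. The use of Mazur's lemma with level-set convexity is suggested in [AS13, §6], for use once homogenization is known. We prove everything we need except the three textbook facts below.

## 2. Textbook facts and rescaling

**Birkhoff's theorem.** If $T$ preserves $\mathbb P$ and $g$ is bounded and measurable, then $\frac1k\sum_{j=0}^{k-1}g\circ T^j$ converges almost surely to a limit with expectation $\mathbb Eg$.

**Mazur's lemma.** If $(g_n)$ is bounded in $L^2$, there are finite convex combinations $\tilde g_n\in\operatorname{conv}\{g_n,g_{n+1},\dots\}$ that converge almost everywhere. (Take a weakly convergent subsequence, then norm-convergent convex combinations, then a further subsequence.)

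**Basic viscosity theory** ([B, Ch. 2], [T, Ch. 1]). Let $G(q,y)$ satisfy (H2) and (H3). Then $v+G(Dv,y)=0$ has a bounded continuous solution, and bounded continuous subsolutions lie below bounded continuous supersolutions. Solutions are stable under locally uniform convergence of $v$ and $G$. A continuous subsolution of $|Dv|\le L$ is $L$-Lipschitz. A Lipschitz solution satisfies the equation at each point of differentiability, hence almost everywhere.

Fix $p$. We usually omit $\omega$. For $t>0$, let $v_t$ be the bounded solution of
$$v_t+tH(p+Dv_t,y)=0\quad\text{in }\mathbb R^d,\tag{1}$$
so that $u_p^\varepsilon(x)=\varepsilon v_{1/\varepsilon}(x/\varepsilon)$. Comparison with constants gives
$$-t\,b(p)\le v_t\le-t\,a(p).\tag{2}$$
Hence $H(p+Dv_t,y)\le b(p)$. By (H3), $v_t$ is $L$-Lipschitz, with $L$ independent of $t$, of $\omega$, and of $p$ in a bounded set.

Uniqueness shows that $v_t$ is stationary. By Arzelà–Ascoli, stability and uniqueness, $v_t(y)$ depends continuously on the realization $H(\cdot,\cdot,\omega)$ in the locally uniform topology. It is therefore measurable in $\omega$, and by continuity in $y$ it is jointly measurable.

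Comparison also gives
$$|v_t-v_s|\le C|t-s|,\qquad |u_p^\varepsilon-u_{p'}^\varepsilon|\le m(|p-p'|)\quad(p,p'\in B_R).\tag{3}$$
Here $C=\max\{|a(p)|,|b(p)|\}$, and $m$ is a modulus of continuity of $H$ on $B_{R+L}\times\mathbb R^d$. Indeed, $v_s$ solves (1) with an error $(1-t/s)v_s$, whose size is at most $C|t-s|$ by (2). Likewise, $u_{p'}^\varepsilon$ solves the equation for $u_p^\varepsilon$ with an error of size at most $m(|p-p'|)$.

## 3. Two lemmas

Call a continuous function $w$ *sublinear* if $w(y)=o(|y|)$ as $|y|\to\infty$. Then $\varepsilon w(x/\varepsilon)\to0$ locally uniformly as $\varepsilon\to0$.

**Lemma 1.** *Let $f_1,f_2,\dots$ be stationary random functions, each bounded and $L$-Lipschitz. Suppose that, almost surely, $w(y)=\lim_n\big(f_n(y)-f_n(0)\big)$ exists for every $y$. Then $w$ is almost surely sublinear.*

*Proof.* The event on which all these limits exist is invariant. Set $w=0$ off it. Then $w$ is $L$-Lipschitz, $w(0)=0$, and
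$$w(y,\tau_z\omega)=w(y+z,\omega)-w(z,\omega).\tag{4}$$
Also $\mathbb Ew(y)=0$, by stationarity and bounded convergence.

Fix $y$. By (4) and Birkhoff's theorem,
$$\frac{w(ky,\omega)}k=\frac1k\sum_{j=0}^{k-1}w(y,\tau_y^j\omega)$$
converges almost surely to $\ell(\omega):=\limsup_k w(ky,\omega)/k$, and $\mathbb E\ell=0$. By (4) again, $|w(ky,\tau_z\omega)-w(ky,\omega)|\le2L|z|$. So $\ell$ is invariant under every $\tau_z$, and ergodicity gives $\ell=0$ almost surely.

Thus, almost surely, the $L$-Lipschitz functions $w(k\,\cdot)/k$ tend to zero at all rational points, and hence uniformly on the closed unit ball. Taking $k=\lceil|y|\rceil$ gives $w(y)=o(|y|)$. ∎

For fixed $\omega$, a *$(p,\mu)$-subcorrector* is a sublinear Lipschitz function $w$ such that $H(p+Dw(y),y)\le\mu$ for almost every $y$.

**Lemma 2.** *Fix $\omega$. If a $(p,\mu)$-subcorrector $w$ exists, then for every $R$,*
$$\liminf_{\varepsilon\to0}\ \inf_{B_R}u_p^\varepsilon\ge-\mu.$$

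*Proof.* For $0<r<1$, let $\rho_r$ be a standard mollifier supported in $B_r$, and set
$$\phi(y)=(\rho_r*w)(y)-r\sqrt{1+|y|^2}.$$
The vector $D\phi(y)$ is an average over $z\in B_r(y)$ of the vectors $Dw(z)-ry/\sqrt{1+|y|^2}$. By (H2), almost all of these lie in the set $\{q:H(p+q,y)\le\mu+\eta_r\}$, where $\eta_r$ does not depend on $y$ and tends to $0$ with $r$. This set is closed and convex, so
$$H(p+D\phi(y),y)\le\mu+\eta_r\quad\text{for all }y.$$

Since $\phi(y)=-r|y|+o(|y|)$, the function $\phi$ has a finite maximum, and $v_t-\phi$ attains its minimum at some point $y_t$. Testing (1) there gives $v_t(y_t)\ge-t(\mu+\eta_r)$. Hence, for all $y$,
$$v_t(y)\ge v_t(y_t)+\phi(y)-\phi(y_t)\ge-t(\mu+\eta_r)+\phi(y)-\max\phi.$$
Put $t=1/\varepsilon$ and $y=x/\varepsilon$, and multiply by $\varepsilon$. This gives
$$\liminf_{\varepsilon\to0}\ \inf_{B_R}u_p^\varepsilon\ge-\mu-\eta_r-rR.$$
Let $r\to0$. ∎

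## 4. The running maximum

Fix $p\in\mathbb R^d$ and $\mu\in\mathbb R$. With $k$ ranging over integers, define
$$M_n(y)=\max_{1\le k\le n}\big(v_k(y)+k\mu\big),\qquad M(y)=\lim_{n\to\infty}M_n(y)\in(-\infty,+\infty].$$
Each $M_n$ is bounded, stationary and $L$-Lipschitz. So for each $\omega$, the function $M$ is either finite everywhere or identically $+\infty$, and the event $\{M\equiv+\infty\}$ is invariant. By ergodicity, exactly one of the two cases in the next proposition occurs.

**Proposition 3.**

**(a)** *If $M$ is almost surely finite, then almost surely, for every $R$,*
$$\limsup_{\varepsilon\to0}\ \sup_{B_R}u_p^\varepsilon\le-\mu.$$

**(b)** *If $M\equiv+\infty$ almost surely, then almost surely a $(p,\mu)$-subcorrector exists.*

*Proof.* (a) By Lemma 1 with $f_n=M_n$, the function $M$ is almost surely sublinear. For $t\ge1$, estimate (3) with $s=\lfloor t\rfloor$ gives $v_t+t\mu\le M+C+|\mu|$. Thus, for $\varepsilon\le1$,
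$$u_p^\varepsilon(x)\le-\mu+\varepsilon M(x/\varepsilon)+\varepsilon(C+|\mu|).$$
The right side tends to $-\mu$ locally uniformly.

(b) Fix $\omega$ with $M\equiv+\infty$. At almost every $y$, all the functions $v_k$ and $M_n$ are differentiable. Take such a $y$, and let $k$ attain the maximum defining $M_n(y)$. Then $M_n-v_k$ has a minimum at $y$, so $DM_n(y)=Dv_k(y)$. Equation (1) gives the key identity
$$H\big(p+DM_n(y),y\big)=-\frac{v_k(y)}k=\mu-\frac{M_n(y)}k.$$
Since $M_n(y)\ge0$ for large $n$, it follows that
$$DM_n(y)\in K(y):=\{q:H(p+q,y)\le\mu\}\quad\text{for all large }n.\tag{5}$$

Now let $\omega$ vary. The gradients $DM_n$ are jointly measurable, being limits of difference quotients. They are bounded by $L$, hence bounded in $L^2(\mathbb R^d\times\Omega,\ e^{-|y|}dy\,d\mathbb P)$. Mazur's lemma gives
$$f_n\in\operatorname{conv}\{M_n,M_{n+1},\dots\}$$
such that $Df_n$ converges to some $F$ for almost every $(y,\omega)$. The coefficients of these combinations are deterministic, so each $f_n$ is bounded, stationary and $L$-Lipschitz.

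By Fubini's theorem, for almost every $\omega$ we have both $M\equiv+\infty$ and $Df_n\to F$ almost everywhere in $y$. For such $\omega$, the sequence $f_n-f_n(0)$ is precompact in the locally uniform topology. Every limit point vanishes at $0$ and has distributional gradient $F$. So the whole sequence converges to a Lipschitz function $w$ with $Dw=F$.

Since $K(y)$ is closed and convex, (5) gives $Dw(y)\in K(y)$ for almost every $y$. By Lemma 1, $w$ is almost surely sublinear. It is therefore a $(p,\mu)$-subcorrector. ∎

## 5. Proof of the theorem

**Definition of $\overline H$.** The function $M$ is nondecreasing in $\mu$. By (2), $M\le0$ when $\mu\le a(p)$, and $M\equiv+\infty$ when $\mu>b(p)$. Define
$$\overline H(p)=\sup\{\mu: M\text{ is almost surely finite}\}\in[a(p),b(p)].$$
Since $\overline H\ge a$, it is coercive.

**Convergence.** Fix $p$. For $\mu<\overline H(p)$, Proposition 3(a) applies. For $\mu>\overline H(p)$, Proposition 3(b) and Lemma 2 apply. Let $\mu$ tend to $\overline H(p)$ along a sequence from each side. Almost surely, for every $R$,
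$$-\overline H(p)\le\liminf_{\varepsilon\to0}\ \inf_{B_R}u_p^\varepsilon\le\limsup_{\varepsilon\to0}\ \sup_{B_R}u_p^\varepsilon\le-\overline H(p).$$

**Continuity and the event $\Omega_0$.** The second estimate in (3) passes to the limit and shows that $\overline H$ is continuous. Let $\Omega_0$ be an event of probability one on which convergence holds for every $p\in\mathbb Q^d$. By the same estimate, convergence holds on $\Omega_0$ for every $p\in\mathbb R^d$.

**Level-set convexity.** Let $\mu>\max\{\overline H(p),\overline H(p')\}$, and let $q=\lambda p+(1-\lambda)p'$ with $0\le\lambda\le1$. By Proposition 3(b), for some $\omega\in\Omega_0$ there are a $(p,\mu)$-subcorrector $w$ and a $(p',\mu)$-subcorrector $w'$. By (H4), $\lambda w+(1-\lambda)w'$ is a $(q,\mu)$-subcorrector. Lemma 2 and the convergence of $u_q^\varepsilon$ give $\overline H(q)\le\mu$. Hence $\overline H(q)\le\max\{\overline H(p),\overline H(p')\}$. ∎

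**Remark.** The proof also gives the inf-sup formula of [AS13, §6]. For each $p$, almost surely, subcorrectors exist at every level above $\overline H(p)$ by Proposition 3(b), and at no level below it by Lemma 2. That is,
$$\overline H(p)=\inf_{w\text{ Lipschitz, sublinear}}\ \operatorname*{ess\,sup}_{y\in\mathbb R^d}H\big(p+Dw(y),y,\omega\big)\quad\text{almost surely.}$$

## References

[AS12] S. N. Armstrong and P. E. Souganidis, Stochastic homogenization of Hamilton–Jacobi and degenerate Bellman equations in unbounded environments, *J. Math. Pures Appl.* 97 (2012). arXiv:1103.2814.

[AS13] S. N. Armstrong and P. E. Souganidis, Stochastic homogenization of level-set convex Hamilton–Jacobi equations, *Int. Math. Res. Not.* (2013). arXiv:1203.6303.

[AT] S. N. Armstrong and H. V. Tran, Stochastic homogenization of viscous Hamilton–Jacobi equations and applications, *Anal. PDE* 7 (2014). arXiv:1310.1749.

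[B] G. Barles, *Solutions de viscosité des équations de Hamilton–Jacobi*, Springer, 1994.

[DS] A. Davini and A. Siconolfi, Exact and approximate correctors for stochastic Hamiltonians: the 1-dimensional case, *Math. Ann.* 345 (2009).

[Gao] H. Gao, Stochastic homogenization of certain nonconvex Hamilton–Jacobi equations, *J. Differential Equations* 267 (2019). arXiv:1803.08633.

[Gar] A. M. Garsia, A simple proof of E. Hopf's maximal ergodic theorem, *J. Math. Mech.* 14 (1965).

[J] G. Jin, Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton–Jacobi equations, arXiv:2612.01450 (2026).

[K] S. M. Kozlov, The method of averaging and walks in inhomogeneous environments, *Russian Math. Surveys* 40 (1985).

[KH] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[KRV] E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan, Stochastic homogenization of Hamilton–Jacobi–Bellman equations, *Comm. Pure Appl. Math.* 59 (2006).

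[LS] P.-L. Lions and P. E. Souganidis, Stochastic homogenization of Hamilton–Jacobi and "viscous"-Hamilton–Jacobi equations with convex nonlinearities—revisited, *Commun. Math. Sci.* 8 (2010).

[RT] F. Rezakhanlou and J. E. Tarver, Homogenization for stochastic Hamilton–Jacobi equations, *Arch. Ration. Mech. Anal.* 151 (2000).

[S] P. E. Souganidis, Stochastic homogenization of Hamilton–Jacobi equations and some applications, *Asymptot. Anal.* 20 (1999).

[T] H. V. Tran, *Hamilton–Jacobi Equations: Theory and Applications*, Graduate Studies in Mathematics 213, American Mathematical Society, 2021.
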